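# Condensation and Freezing of Interstitial Atoms in Nanotube Bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that atoms in the interstitial channels of an ideal nanotube bundle undergo a first-order condensation at positive temperature. The result holds for the continuum quantum problem with the full van der Waals tail, for any mass, any corrugation and arbitrarily weak attraction. We also prove that solid order needs no corrugation. In perfectly smooth channels the ground state breaks axial translation symmetry, throughout the condensed phase for sufficiently heavy atoms and near close packing for any atom.

&nbsp;

The interstitial channels (IC's) of a nanotube bundle bind small atoms very strongly. Stan, Crespi, Cole and Boninsegni [1] found this for He and Ne. They argued variationally that the attraction between smooth channels makes ⁴He a self-bound liquid, and they associated crystalline order with strong corrugation. The condensation temperature has since been estimated from a lattice gas and from corresponding states [2], and by perturbation theory for classical atoms [3]. Crystals induced by the interchannel force have also been predicted [4,5]. To our knowledge, neither kind of order has been proved in the continuum quantum model. Proofs of continuum condensation exist for specially constructed interactions in free space [6], and proofs of freezing exist for one-dimensional Coulomb systems [7]. Here we prove both for atoms in IC's with ordinary dispersion forces. After stating the results, we derive two bounds on fluctuations and apply them first to condensation and then to freezing.

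As in [1], the atoms move along parallel lines. These pass through the sites $R$ of a honeycomb lattice of bond length $d$. We set $\hbar=m=k_B=d=1$. Every channel carries the same bounded, even potential $U(z)$ of period $b$; for smooth channels we take $U=0$ and $b=1$. The pair potential $V(x)$ is infinite for $x\le a<1$ and is an arbitrary bounded function for $a<x<1$. For $x\ge1$,

$$V(x)=-w(x),\qquad w(x)=\lambda x^{-6}+\sum_{n>6}\lambda_nx^{-n},\tag{1}$$

with $\lambda>0$ and finitely many $\lambda_n\ge0$. In ordinary units $\lambda=mC_6/\hbar^2d^4$, which is about 0.1 for ⁴He and 2 for Ne. Atoms in one channel cannot pass each other, so statistics plays no role and nuclear spin only shifts the chemical potential $\mu$.

We take a rectangular torus $\Lambda$ of $|\Lambda|$ channels and sum $V$ over periodic images. Each channel is a segment $(0,L)$ with hard ends and $L\in b\mathbb Z$. Let $K=H-\mu N$, $Z(L)=\mathrm{Tr}\,e^{-\beta K}$, and

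$$f(L)=\lim_{\Lambda\to\infty}|\Lambda|^{-1}\ln Z(L),\qquad p=\lim_{L\to\infty}f(L)/\beta L .$$

The pressure $p$ is convex in $\mu$, and its left and right derivatives $\rho_\mp$ are linear densities. It decreases to the ground state pressure $p_0$ as $\beta\to\infty$. Put $\bar\lambda=\min(\lambda,1)$.

**Theorem 1.** *There are positive constants $C_0,c_1,c_2$, depending only on $a$ and $b$, such that for every*

$$\beta\ge\beta_0=C_0\,\bar\lambda^{-2}\ln^5(2/\bar\lambda)$$

*the density jumps at some $\mu_c$:*

$$\rho_-(\mu_c)\le\rho_v=e^{-c_1(\bar\lambda^2\beta/\ln^2\beta)^{1/3}},\qquad \rho_+(\mu_c)\ge\rho_*=\frac{c_2\bar\lambda}{\ln^3(2/\bar\lambda)}\ge2\rho_v .$$

*At $T=0$ the density is either zero or at least $\rho_*$, so the ground state is self-bound.*

To measure solid order, let $n_R(\varphi)=\sum_i\varphi(z_i)$, summed over the atoms of channel $R$, and let $\varphi_y(z)=\varphi(z-y)$. Let $n_Q$ be the mean of $n_R$ over a block $Q$ of side $r$, as defined below. Set

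$$M(\varphi)=\liminf\ \frac1L\int_0^L\big\langle n_Q(\varphi_y)^2\big\rangle\,dy .$$

The limits are taken in the order $\Lambda\to\infty$, $L\to\infty$, $\beta\to\infty$ and finally $r=2^k\to\infty$. If $\int\varphi=0$, then $M$ vanishes in a uniform fluid and in any statistical mixture of uniform fluids. A positive $M$ means that an axial density modulation survives averaging over infinitely many channels.

**Theorem 2.** *Let $U=0$, and let $\rho_0$ be the left derivative of $p_0$ at $\mu$. There are positive constants $\lambda_0,c_3$, depending only on $a$, such that $M(\varphi)>0$ for some $\varphi$ with $\int\varphi=0$ if either*

*(i) $\lambda\ge\lambda_0$ and $\rho_0>0$, or*

*(ii) $1-a\rho_0\le c_3\bar\lambda^{1/2}$.*

Below, $c$ and $C$ denote positive constants that depend only on $a$ and $b$, unless we say otherwise.

We begin with some elementary facts. By the Feynman–Kac formula, $Z$ is the partition function of Brownian loops of duration $\beta$. We write $\langle\cdot\rangle$ for the loop measure and $t$ for imaginary time. At fixed $L$ the channels form a lattice spin system with bounded, summable interactions. Hence $f(L)$ exists and does not depend on the orientation of the tori, even if bounded periodic one-channel terms are added [8].

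The absolute values of all potential terms involving a given atom sum to at most a constant $v$, which depends on $U$ and $V$. Thus $0\le\beta p\le(2\pi\beta)^{-1/2}e^{\beta(\mu+v)}$, and the density tends to zero as $\mu\to-\infty$. Trial states of equally spaced atoms show that it tends to $1/a$ as $\mu\to\infty$, also at $T=0$.

Two segments separated by a gap $b'\ge1$, with $b'\in b\mathbb Z$, only attract. Therefore $f(L+L'+b')\ge f(L)+f(L')$. Conversely, cut a segment at a point. The loops touching the cut have Wiener measure $1/2$ per channel, so deleting them costs at most a factor $\exp(|\Lambda|e^{\beta(\mu+v)}/2)$. The remaining interaction across the cut is $O(|\Lambda|)$ by (1). Hence $f(L+L')\le f(L)+f(L')+O(1)$. These two inequalities show that $p$ exists and that, at fixed $\beta$ and $\mu$,

$$\sigma(L)=f(L)-\beta pL\quad\text{is bounded in }L.\tag{2}$$

Finally, let $K'$ be obtained from $K$ by adding a bounded potential, or by a Dirichlet restriction to an open set of configurations. Let $Z'$ be its partition function. Hölder's inequality for traces gives

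$$Z^{-1}\,\mathrm{Tr}\big(e^{-\tau K'}e^{-(\beta-\tau)K}\big)\le(Z'/Z)^{\tau/\beta},\qquad0<\tau\le\beta.\tag{3}$$

Our main tool is reflection positivity [9,10]. Each power in (1) is a positive mixture of Yukawa potentials, since $\Gamma(n-1)\,x^{-n}=\int_0^\infty s^{n-2}(e^{-sx}/x)\,ds$. Consider points at distances $u,u'$ on opposite sides of a plane, with in-plane coordinates $\zeta,\zeta'$. The two-dimensional Fourier transform of the Yukawa potential gives

$$w=\int d\nu(\kappa,k)\,e^{-\kappa u}e^{-\kappa u'}e^{ik\cdot(\zeta-\zeta')},\qquad\nu\ge0 .\tag{4}$$

This is a positive definite kernel. Periodic images normal to the plane have the same product form, and periodization parallel to the plane preserves positive definiteness. So does exponentiation of the time integral. The loop measure is therefore reflection positive for the mirror lines of the torus. For a mirror that contains channels, one first conditions on their paths.

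Orient one family of bonds vertically. The horizontal mirrors bisect these bonds, and the vertical mirrors pass through channels. Together they cut the plane into rectangles of size $\frac{\sqrt3}2\times\frac32$. A *block* is a closed $r\times r$ array of these rectangles. We use tori tiled by an even number of blocks in each direction, $n_B=|\Lambda|/r^2$ in all.

Let $\theta_j$ be the product of reflections that takes a block $Q$ to the $j$th block. For a function $F\ge0$ of the paths in $Q$, put $\|F\|=\langle\prod_j\theta_jF\rangle^{1/n_B}$. The chessboard theorem [9,10] states that

$$\Big\langle\prod_j\theta_jF_j\Big\rangle\le\prod_j\|F_j\|,\tag{5}$$

and that $\|\cdot\|$ is subadditive on unions of events. In particular, $\langle F\rangle\le\|F\|$. All our bounds on $\|F\|$ refer to its upper limit as $\Lambda\to\infty$.

Our first fluctuation bound says that the interactions cannot make atoms move faster than free diffusion. Let $0=t_0<\dots<t_k\le\beta$. Let $F_j$ be bounded Lipschitz functions of the configuration, with $|\nabla F_j|\le g_j$. Then

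$$\Big\langle\exp\sum_j\big[F_j(t_j)-F_j(t_{j-1})\big]\Big\rangle\le\exp\Big(\tfrac12\sum_jg_j^2\,(t_j-t_{j-1})\Big).\tag{6}$$

To prove this we use the method of Davies [11]. Let $E_1\le E_2\le\dots$ be the eigenvalues of $K$. The real part of the quadratic form of $e^{-F}Ke^F$ is $K-\frac12|\nabla F|^2$. Hence $W=e^{-F}e^{-sK}e^F$ has operator norm at most $e^{-s(E_1-g^2/2)}$.

Apply the same argument to the $n$-fold antisymmetric tensor power. It bounds the product of the $n$ largest singular values of $W$ by $\prod_{i\le n}e^{-s(E_i-g^2/2)}$. Such bounds on products imply the corresponding bounds on sums of powers [12]. The Schatten norm of $W$ of order $\beta/s$ is therefore at most $e^{sg^2/2}Z^{s/\beta}$. The left side of (6) is $Z^{-1}$ times the trace of a product of such operators and $e^{-(\beta-t_k)K}$. Hölder's inequality now gives (6).

Our second bound says that different channels have similar density profiles. Let $\varphi$ be real, with a Fourier transform of Gaussian decay, and put

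$$A(\varphi)=\lambda^{-1}\int|\hat\varphi(q)|^2e^{|q|}\,dq .$$

Let $s_R$ be real weights on a block, with zero sum. Let $\mathcal E(s)$ be the least sum of squared bond currents, among flows with divergence $s$ that stay within distance $Cr$ of the block. Then $X=\sum_Rs_Rn_R(\varphi)$ satisfies

$$\Big\|\exp\Big(\alpha\int_0^\tau X\,dt\Big)\Big\|\le\exp\big(C\alpha^2\tau\,\mathcal E(s)A(\varphi)\big)\tag{7}$$

for all real $\alpha$ and all $\tau\le\beta$.

To derive (7), let $w_{RR'}(z)$ be the attraction between channels $R$ and $R'$ at axial separation $z$. Define

$$(u,\mathcal Lu)=\sum_{\{R,R'\}}\big(u_R-u_{R'},\,w_{RR'}*(u_R-u_{R'})\big).$$

If $n$ denotes the atomic density, the interchannel energy is $\frac12(n,\mathcal Ln)$ plus identical one-channel terms. Let $h_R(z)$ be periodic in $R$, and bounded and square integrable in $z$. Let $Z_h$ result from replacing $n$ by $n-h$ in this quadratic form, so that

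$$Z_h=e^{-\beta(h,\mathcal Lh)/2}\ \mathrm{Tr}\,e^{-\beta[K-(\mathcal Lh,\,n)]}.$$

We claim Gaussian domination in the thermodynamic limit:

$$G(h)=\lim_{\Lambda\to\infty}|\Lambda|^{-1}\ln(Z_h/Z)\le0.\tag{8}$$

The usual proof does not apply directly, because a rectangular torus has mirrors bisecting only one family of bonds. We therefore iterate over orientations, an idea of Frank and Lieb [13]. Let $|\nabla h|$ be the mean over bonds of $\sup_z|h_R-h_{R'}|$. A channel holds at most $L/a+1$ atoms, and $\int w_{RR'}\,dz=O(|R-R'|^{-5})$. Writing $h_R-h_{R'}$ as a sum along a lattice path gives $G(h)\le C'|\nabla h|$, with $C'$ independent of $h$. Thus $\gamma=\sup_hG(h)/|\nabla h|$ is finite.

Given $h$, choose the bond direction that contributes most to $|\nabla h|$. Orient the tori so that mirrors bisect these bonds; this does not change $G$. The mirrors divide the lattice into rows. Let $h^j$ be obtained by repeatedly reflecting row $j$ of $h$.

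The kernel (4) applies equally to $n-h$. The Schwarz inequality, iterated as in the chessboard theorem, therefore bounds $G(h)$ by the mean of $G(h^j)$ over the rows of one period. The bisected bonds contribute nothing to $|\nabla h^j|$, so the mean of $|\nabla h^j|$ is at most $\frac23|\nabla h|$. A positive $\gamma$ would then satisfy $\gamma\le\frac23\gamma$, which is impossible. This proves (8).

Now let $S$ be the sum of the $n_B$ reflected copies of $s$. It is periodic, with zero mean. Every $\hat w_{RR'}$ is nonnegative, and for adjacent channels

$$\hat w_{RR'}(q)\ge\tfrac\pi8\lambda\,(3+3|q|+q^2)\,e^{-|q|}\ge\lambda e^{-|q|}.$$

Thus $\mathcal L(q)\ge\lambda e^{-|q|}\Delta$, where $\Delta\ge0$ is the graph Laplacian. The equation $\mathcal Lh=\alpha S\varphi$ consequently has a bounded, square integrable solution, and

$$(h,\mathcal Lh)\le\alpha^2A(\varphi)\,(S,\Delta^{-1}S)\le C\alpha^2A(\varphi)\,n_B\,\mathcal E(s).$$

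The last step is Thomson's principle, applied to the sum of the reflected flows, which have bounded overlap. By (3) and (8), the logarithm of the expectation of the reflected product in (7) is at most $\frac\tau2(h,\mathcal Lh)+o(|\Lambda|)$. Dividing by $n_B$ proves (7).

We need two flows. Send a unit current from $R$ to a uniformly random channel of the block, along a lattice path that follows the straight segment. A bond at distance $j$ from $R$ carries a mean current $O(1/(1+j))$. The difference of two such flows gives

$$\mathcal E(\delta_R-\delta_{R'})\le C\ln r\qquad(r\ge2).\tag{9}$$

If we instead average $R$ over a sub-block of half the side, each bond carries a current $O(1/r)$. Hence $\mathcal E\le C$ for the difference between the uniform weights on the block and on the sub-block.

We turn to condensation. The idea is that a large block of channels behaves as one heavy object. A free surface of such an object is costly, because the tail (1) attracts it to its mirror image.

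Fix $\tau\le\beta$ and a large length $\ell\in b\mathbb Z$ with $\ell^2\ge\tau$. Let $D_R(z,t)$ be the distance from $z$ to the nearest atom of channel $R$, capped at $20\ell$. Given a height $z_0\in\ell\mathbb Z$, call a block

- *wet* if $D_R(z_0,t)\le13\ell$ for all its channels and all $t\in[0,\tau]$;
- *dry* if $D_R(z_0,t)\ge15\ell$ for all of them;
- *bad* otherwise.

Wet and dry blocks are called *good*. A bad block contains one of the following events, where $R,R'$ lie in the block, $z\in\ell\mathbb Z$, $|z-z_0|\le15\ell$, and $t$ ranges over $[0,\tau]$.

- **Fast motion:** $D_R(z,t)$ varies by at least $\ell$.
- **Shear:** $D_R(z,t)\le2\ell$ and $D_{R'}(z,t)\ge4\ell$ for all $t$.
- **Edge:** at all times, every channel has no atom within $\ell$ of $z_0$ but has one in $(z_0-21\ell,z_0)$; or the mirror image of this condition holds.

To see this, suppose that neither fast motion nor shear occurs and that the block is not dry. Let $y$ be the atomic position closest to $z_0$, over all channels and times. Let $z$ be the grid point nearest to $y$. The channel containing $y$ has $D(z,t)\le2\ell$ at all times. Every other channel then has $D(z,t)<4\ell$ at some time, and hence $D(z,t)<5\ell$ at all times. So every channel always has an atom within $6\ell$ of $y$. If $|y-z_0|\le7\ell$, the block is wet. Otherwise it has an edge.

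Consider fast motion. By continuity, it requires that for some $n\ge0$ and some dyadic interval $I$ of length $2^{-n}\tau$, the increment of $D_R$ over $I$ be at least $\ell_n=2^{-n/4}\ell/13$ in absolute value. Otherwise the total variation in range would be at most $2\sum\ell_n<\ell$.

Specify an interval and a sign for each channel in some set. Each $D_R$ has gradient at most one and depends only on its own channel. Apply (6), with coefficient $\pm\ell_n/|I|$ for $D_R$ during $I$. The joint probability is at most the product of the factors $e^{-\ell_n^2/2|I|}$. Summing over the choices gives $Ce^{-c\ell^2/\tau}$ per channel. A channel has at least $n_B/2$ distinct reflected images, so

$$\|\text{fast}\|\le Ce^{-c\ell^2/\tau}.\tag{10}$$

For shear, let $\varphi$ be the indicator of $[z-3\ell,z+3\ell]$ convolved with a normalized Gaussian of unit variance. Then $A(\varphi)\le C\ell/\lambda$. For large $\ell$, the shear event and the hard core imply $n_R(\varphi)\ge\frac34$ and $n_{R'}(\varphi)\le\frac14$ throughout $[0,\tau]$. Using (7) and (9), and optimizing over $\alpha>0$, we obtain

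$$\|\text{shear}\|\le\exp\big(-\tfrac12\alpha\tau+C\alpha^2\tau\ell\ln r/\lambda\big)=\exp\big(-c\lambda\tau/(\ell\ln r)\big).\tag{11}$$

For the edge, the reflected event imposes the same condition on every channel of the torus. By (3), its probability is at most $(Z_e/Z)^{\tau/\beta}$, where $Z_e$ imposes the condition for all $t\in[0,\beta]$. In $Z_e$ no loop approaches the plane $z=z_0$, so the two sides interact only through $w$. Also, $U$ is even about $z_0$. We can therefore apply (4) and the Schwarz inequality to this plane:

$$Z_e^2\le Z_{ee}\,Z(2L-2z_0).$$

Here $Z_{ee}$ refers to the segment $(0,2z_0)$, with the edge condition on the left and its mirror image on the right.

Translate the right half of each configuration in $Z_{ee}$ to the left by $\ell$. This map is injective, preserves $U$, and leaves a gap of at least $\ell\ge1$. Every attraction across the gap increases. In each channel and at each time, some pair straddling the gap was less than $42\ell$ apart. Its attraction increases by at least

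$$\delta=\lambda\ell^{-6}\,(41^{-6}-42^{-6}).$$

Hence $Z_{ee}\le e^{-\beta\delta|\Lambda|}Z(2z_0)$.

Let $\sigma^*=\limsup\sigma(L)$, which is finite by (2). Choose $L_0$ so that $\sigma\le\sigma^*+\beta\delta/8$ beyond $L_0$. From now on we use only the arbitrarily large $L$ for which $\sigma(L)\ge\sigma^*-\beta\delta/8$. For $L_0\le z_0\le L-L_0$, the terms containing $p$ cancel, and

$$\limsup_\Lambda\frac1{|\Lambda|}\ln\frac{Z_e}{Z}\le-\frac{\beta\delta}2+\frac{\sigma(2z_0)+\sigma(2L-2z_0)}2-\sigma(L)\le-\frac{\beta\delta}4 .$$

The mirror-image event is treated in the same way. Thus

$$\|\text{edge}\|\le2\exp(-c\lambda\tau r^2/\ell^6).\tag{12}$$

We now choose the scales. For $\beta_0\le\tau\le\beta$, put

$$Y=(\bar\lambda^2\tau/\ln^2\tau)^{1/3}.$$

Take $\ell$ between $\sqrt{\tau Y}$ and $2\sqrt{\tau Y}$, and take $r$ even and between $\tau^2$ and $2\tau^2$. The exponents in (10)–(12) are then all at most $-cY$, and there are at most $Cr^4$ events. The ratio $Y/\ln\tau$ is as large as we wish if $C_0$ is large. By subadditivity, for every $\mu$,

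$$\|\text{bad}\|<\varepsilon=e^{-cY}.\tag{13}$$

Place blocks on a grid of spacing $r/2$, so that they form four tilings. Neighboring blocks share channels, so neighboring good blocks have the same type. Any $k$ blocks include at least $k/4$ from one tiling. By (5), they are all bad with probability at most $\varepsilon^{k/4}$.

The standard Peierls count applies once $\varepsilon$ is below an absolute constant. With probability tending to one as $\Lambda\to\infty$, no connected set of bad blocks has more than $|\Lambda|^{1/4}$ members, where diagonal contacts count as connections. The good blocks then have a unique cluster that winds around the torus, which we call the *sea*. A block outside the sea is bad or is enclosed by a circuit of bad blocks. This has probability at most $C\varepsilon^{1/4}+o(1)$.

The same argument applies to blocks that are good at both $z_0$ and $z_0+\ell$, so the seas at these two heights intersect. A block that is wet at one of these heights cannot be dry at the other, since $13\ell+\ell<15\ell$. At fixed $L$ there are finitely many heights. Hence, with probability tending to one, the seas at all heights in $[L_0,L-L_0]$ are wet, or they are all dry. Along a subsequence of tori, one of these alternatives has probability at least $1/3$.

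Condition on that alternative, and use heights spaced by $27\ell$. In the wet case, each channel in the sea contributes a distinct atom at each height. The conditional mean density is then at least $1/(30\ell)$ for large $L$. In the dry case, the intervals of radius $15\ell$ about these heights cover the bulk, and only channels outside the sea have atoms in them. The conditional mean density is then at most $C\varepsilon^{1/4}+O(1/L)$.

Suppose that $p$ is differentiable at $\mu$, with derivative $\rho$. The exponential Chebyshev inequality shows that $N/(L|\Lambda|)$ converges to $\rho$ in probability as $\Lambda\to\infty$ and then $L\to\infty$. Conditioning on an event of probability at least $1/3$ cannot change this limit. Therefore, for a suitable $c_1$,

$$\rho\notin\Big(e^{-c_1Y},\ \frac1{60\sqrt{\tau Y}}\Big).$$

For large $C_0$ these intervals are nonempty, and they depend continuously on $\tau\in[\beta_0,\beta]$. Their union is thus an interval. At $\tau=\beta$ the lower endpoint is $\rho_v$. At $\tau=\beta_0$ we have $\sqrt{\tau Y}\le C_0^{2/3}\bar\lambda^{-1}\ln^3(2/\bar\lambda)$. So the union contains $(\rho_v,\rho_*)$, with $c_2=C_0^{-2/3}/60$. For large $C_0$ we also have $\rho_v\le\beta_0^{-3}\le\rho_*/2$.

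The density increases from $0$ to $1/a$ and avoids this interval, so it must jump across it. Derivatives of convex functions converge wherever the limit function is differentiable. Hence the slope of $p_0$ avoids $(0,\rho_*)$. Since $p_0=0$ for $\mu<-v$, the ground state pressure leaves zero with a slope of at least $\rho_*$. This proves Theorem 1.

We next examine solid order, with $U=0$. The strategy is that of ground state infrared bounds [14]: we show that quantum fluctuations cannot account for all the graininess of a single channel. Let $B(\varphi)$ be the supremum of $\sum_i\varphi'(z_i)^2$ over hard-core configurations on the line.

Let $X$ be the difference between $n_Q(\varphi)$ for a block of side $r$ and for a sub-block of side $r/2$. Its weights satisfy $\mathcal E(s)\le C$ and $\sum s_R^2\le C/r^2$. The variable $X$ is bounded uniformly in $\Lambda$, so we may expand (6) and (7) to second order in the limit $\Lambda\to\infty$. This gives

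$$\big\langle(X(t)-X(0))^2\big\rangle\le\frac{CBt}{r^2},\qquad\Big\langle\Big(\frac1\tau\int_0^\tau X\,dt\Big)^2\Big\rangle\le\frac{CA}{\tau}.$$

Choose $\tau=r\sqrt{A/B}$, which is allowed once $\beta$ is large. The triangle inequality gives

$$\langle X(0)^2\rangle^{1/2}\le C(AB)^{1/4}r^{-1/2}.$$

The same argument compares a single channel with a block of side one. The bounds are summable over $r=2^k$ and are uniform in $L$ and in translations of $\varphi$. Let $M_1$ be defined like $M$, but for a single channel. Then

$$M(\varphi)^{1/2}\ge M_1(\varphi)^{1/2}-C\,[A(\varphi)B(\varphi)]^{1/4}.\tag{14}$$

It remains to bound $M_1$ from below. Put $\Phi(u)=\int\varphi(z)\varphi(z+u)\,dz$. For any configuration of a channel,

$$\int_0^Ln_R(\varphi_y)^2\,dy=\sum_{i,j}\Phi(z_i-z_j)+O(1),\tag{15}$$

with an error independent of $L$. By convexity, the lower limit of the mean density is at least $\rho_0$.

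In case (i), let $\varphi$ be the derivative of a Gaussian of width $\xi$. Then $\Phi(u)=\Phi(0)(1-u^2/2\xi^2)e^{-u^2/4\xi^2}$. Choose $\xi$ so small, in terms of $a$, that the hard core implies $\sum_{j\ne i}|\Phi(z_i-z_j)|\le\Phi(0)/2$. Then $M_1\ge\rho_0\Phi(0)/2$. For $\lambda\ge1$, Theorem 1 gives $\rho_0\ge\rho_*=c$, so $M_1\ge c$. On the other hand, $AB\le C/\lambda$. The right side of (14) is therefore positive for large $\lambda$.

In case (ii), take

$$\varphi(z)=\xi^{-1}e^{-z^2/2\xi^2}\sin(2\pi z/a),\qquad\xi\ge1.$$

Then $A\le C/(\lambda\xi)$, $B\le C/\xi$, and

$$\Phi(u)=\frac{\sqrt\pi}{2\xi}\,e^{-u^2/4\xi^2}\Big[\cos\frac{2\pi u}a-e^{-(2\pi\xi/a)^2}\Big].$$

For $N$ atoms at spacing exactly $a$, the sum in (15) is at least $cN-C\xi$. In a general ordered configuration, write $z_{i+j}-z_i=ja+e_{ij}$ for $j\ge1$. The hard core gives $e_{ij}\ge0$. Each gap is counted at most $j$ times, so $\sum_ie_{ij}\le j(L-Na+a)$.

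Since $|\Phi'(u)|\le C\xi^{-1}e^{-u^2/8\xi^2}$, the sum in (15) differs from its value at spacing $a$ by at most

$$C\xi^{-1}(L-Na+a)\sum_{j\ge1}je^{-j^2a^2/8\xi^2}\le C\xi\,(L-Na+a).$$

Hence

$$M_1\ge c\rho_0-C\xi(1-a\rho_0).$$

Put $\xi=C_1\bar\lambda^{-1/2}$. The term subtracted in (14) is then at most $CC_1^{-1/2}$. If $c_3$ is small enough in terms of $C_1$, then $M_1\ge c/(4a)$, with $c$ independent of $C_1$. Choosing $C_1$ large and then $c_3$ small makes (14) positive. Both test functions are odd, so their integrals vanish. This proves Theorem 2.

In summary, the dispersion force between channels always produces a first-order condensation in this model, with a density jump that stays bounded below as $T\to0$. No dimer or self-bound single channel is needed. The theorem thus covers ³He as well as ⁴He and Ne, and every corrugation between the smooth and lattice gas limits. At weak coupling the transition persists at least up to temperatures of order $\lambda^2/\ln^5(1/\lambda)$. In smooth channels, sufficiently heavy atoms have no uniform liquid ground state at any density, and every species acquires solid order under sufficient compression.

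We have not evaluated the constants, so these bounds do not replace numerical estimates of $T_c$ or decide whether Ne satisfies $\lambda\ge\lambda_0$. We have also not shown that the modulation is periodic or that it survives at $T>0$. The superfluidity of ⁴He conjectured in [1] is not addressed.

## ACKNOWLEDGMENTS

The model is that of [1,2]. Besides the methods credited above, the passage from chessboard estimates to a first-order transition follows Kotecký and Shlosman [15].
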